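\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}\newcommand{\K}{\mathcal K}\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}\newcommand{\J}{\mathfrak J}
\newcommand{\Bir}{\B_{\mathrm{ir}}}\newcommand{\g}{\gamma}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\intM}{intM}\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Banach gradient flows for knot energies in their energy spaces}
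\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the gradient flows of O'Hara's energies, generalised integral Menger curvatures and generalised tangent-point energies exist for all time in the respective energy spaces. Matt, Steenebr\"ugge and von der Mosel had obtained such flows in strictly smaller spaces. Their penalty term can be kept or replaced by the arc length constraint. In the second form our result also covers O'Hara's scale-invariant energies, in particular the M\"obius energy, for all initial knots of finite energy. Above scale invariance every solution subconverges strongly, up to translations, to a critical point. The main tool is an estimate that prevents the Gagliardo seminorm from concentrating at small scales.
\end{abstract}

\section{Introduction}\label{sec:1}
A natural way to simplify a knotted loop without changing its knot type is to move it along the gradient flow of a \emph{knot energy}. We consider three families of such energies on closed curves $\g:\T\to\R^n$, where $\T:=\R/\mathbb Z$ and $n\ge2$.

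The first consists of O'Hara's \emph{self-repulsive potentials} \cite{OH}
\[
E^{\alpha,p}(\g):=\iint_{\T^2}\Big(\frac1{|\g(x)-\g(y)|^\alpha}-\frac1{d_\g(x,y)^\alpha}\Big)^p|\g'(x)||\g'(y)|\dd x\dd y,
\]
where $d_\g$ is the intrinsic distance. The best known member is the \emph{M\"obius energy} $E^{2,1}$. The other two families, due to Blatt and Reiter \cite{BRa,BRb}, are the \emph{generalised integral Menger curvatures} and the \emph{generalised tangent-point energies}
\begin{align*}
\intM^{(p,q)}(\g)&:=\iiint_{\T^3}\frac{|(\g(y)-\g(x))\wedge(\g(z)-\g(x))|^q\,|\g'(x)||\g'(y)||\g'(z)|}{(|\g(x)-\g(y)||\g(y)-\g(z)||\g(z)-\g(x)|)^p}\dd x\dd y\dd z,\\
\TP^{(p,q)}(\g)&:=\iint_{\T^2}\frac{\dist(\g(y),\g(x)+\R\g'(x))^q}{|\g(x)-\g(y)|^p}|\g'(x)||\g'(y)|\dd x\dd y.
\end{align*}
Each energy $\E$ in the following list has an \emph{energy space} $\B:=W^{1+s,\rho}(\T,\R^n)$. That is, an embedded curve parametrised by arc length has finite energy exactly if it lies in $\B$ \cite{B12,BRa,BRb}.
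\begin{enumerate}
\item[(i)] $\E=E^{\alpha,p}$ with $p\ge1$ and $2<\alpha p<2p+1$. Here $\rho=2p$, $s=\frac{\alpha p-1}{2p}$.
\item[(ii)] $\E=\intM^{(p,q)}$ with $q>1$ and $\frac23q+1<p<q+\frac23$. Here $\rho=q$, $s=\frac{3p-2}q-2$.
\item[(iii)] $\E=\TP^{(p,q)}$ with $q>1$ and $q+2<p<2q+1$. Here $\rho=q$, $s=\frac{p-1}q-1$.
\item[(iv)] $\E=E^{\alpha,p}$ with $p\ge1$ and $\alpha p=2$. Here $\rho=2p$, $s=\frac1\rho$.
\end{enumerate}
In (i)--(iii) one has $s\rho>1$, so $\B$ embeds compactly into $C^1$ and the set $\Bir$ of injective regular curves is open. The energies in (iv) are scale-invariant, and $\B$ does not embed into $C^1$.

For $\rho=2$ and $s>\frac12$ the flow in $\B$ is accessible by the Picard--Lindel\"of theorem. Knappmann, Schumacher, Steenebr\"ugge and von der Mosel \cite{KSSM} proved long-time existence of a speed preserving flow for $\intM^{(p,2)}$. Freches, Schumacher, Steenebr\"ugge and von der Mosel \cite{FSSM} obtained long-time existence and subconvergence for $\TP^{(p,2)}$ on curves parametrised by arc length. They point out that this carries over to $E^{\alpha,1}$, $2<\alpha<3$, and to $\intM^{(p,2)}$, and they mention non-Hilbert tangent-point energies as work in progress. D\"ohrer and Freches \cite{DF} proved full convergence for $\TP^{(p,2)}$. For the M\"obius energy, Reiter and Schumacher \cite{RS} showed short-time existence of a Sobolev gradient flow of order $\frac32$ for initial curves that are more regular than the energy requires. The $L^2$-flow of $E^{\alpha,1}$ is treated in \cite{He,B18}.

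The full range (i)--(iii) was studied by Matt, Steenebr\"ugge and von der Mosel \cite{MSM}. They control the parametrisation by the \emph{logarithmic strain} $\Sigma(\g):=\log|\g'|$, which lies in $\A:=W^{s,\rho}(\T)$, and consider the \emph{total energy}
\[
\phi(\g):=\E(\g)+\vartheta\|\Sigma(\g)\|_\A^\kappa,\qquad\g\in\Bir,
\]
with $\vartheta=1$ and $\kappa>1$. Their main theorem \cite[Theorem 1.1]{MSM} gives a global gradient flow of $\phi$ in $W^{1+s+\varepsilon,\rho}$ for every $\varepsilon>0$. The compact embedding of that space into $\B$ is essential to their proof. Existence for $\varepsilon=0$, subconvergence and uniqueness were left open \cite[Remark 1.3]{MSM}.

Our first result settles the case $\varepsilon=0$. For $\theta\in(1,\infty)$ let $\J_\theta:\B\to\B^*$ be the duality mapping, that is, the derivative of $\frac1\theta\|\cdot\|_\B^\theta$. To include $\kappa=1$ we set
\[
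\partial\phi(\g):=\big\{D\E[\g]+D\Sigma[\g]^*\lambda:\ \lambda\text{ is a subgradient of }\vartheta\|\cdot\|_\A^\kappa\text{ at }\Sigma(\g)\big\},
\]
which equals $\{D\phi[\g]\}$ if $\kappa>1$.

\begin{theorem}[Long-time existence in the energy space]\label{thm:1}
Let $\E$ be as in {\rm(i)--(iii)}, and let $\theta>1$, $\kappa\ge1$, $\vartheta>0$. For every $\g_0\in\Bir$ there is a locally Lipschitz map $u:[0,\infty)\to\Bir$ with $u(0)=\g_0$ and
\begin{equation}\label{eq:flow}
-\J_\theta(\dot u(t))\in\partial\phi(u(t))\quad\text{for a.e. }t>0.
\end{equation}
If $\kappa>1$, then $u\in C^1([0,\infty),\B)$ and $\dot u(t)=-\J_\theta^{-1}(D\phi[u(t)])$ for all $t\ge0$.
\end{theorem}

The penalty term can be dispensed with if one works on
\[
\M:=\{\g\in\B:\g\text{ injective},\ |\g'|=1\text{ a.e.}\},\qquad T_\g:=\{\eta\in\B:\g'\cdot\eta'=0\text{ a.e.}\}.
\]
The direction of steepest descent $F_\theta(\g)$ at $\g\in\M$ is the unique minimiser of $\frac1\theta\|\eta\|_\B^\theta+D\E[\g]\eta$ among $\eta\in T_\g$. That $D\E[\g]$ is well defined on $T_\g$ in case (iv) is shown in Section \ref{sec:5}.

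\begin{theorem}[Flow of the knot energy alone]\label{thm:2}
Let $\E$ be as in {\rm(i)--(iv)} and $\theta>1$. For every $\g_0\in\M$ there is $u\in C^1([0,\infty),\B)$ with values in $\M$ such that $u(0)=\g_0$ and
\begin{equation}\label{eq:arc}
\dot u(t)=F_\theta(u(t))\quad\text{for all }t\ge0.
\end{equation}
In particular, the $W^{3/2,2}$-gradient flow of the M\"obius energy on $\M$ exists for all time for every initial knot of finite energy.
\end{theorem}

We call $\g$ \emph{critical} for \eqref{eq:flow} if $0\in\partial\phi(\g)$, and for \eqref{eq:arc} if $F_\theta(\g)=0$.

\begin{theorem}[Long-time behaviour]\label{thm:3}
Let $\E$ be as in {\rm(i)--(iii)}, and let $u$ be any global solution of \eqref{eq:flow} or \eqref{eq:arc}. Every sequence $t_k\to\infty$ has a subsequence along which suitable translates of $u(t_k)$ converge strongly in $\B$ to a critical point of the same knot type as $u(0)$. If $\rho=2$, and $\kappa>1$ in the case of \eqref{eq:flow}, then $u(t)$ itself converges in $\B$ as $t\to\infty$.
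\end{theorem}

\begin{remark}
1.\, The vector fields above are in general only known to be continuous, and Peano's theorem fails in infinite dimensions. As in the theory of measures of non-compactness \cite{Dei}, we restore it by a Gronwall argument. A bounded set in $\B$ can fail to be relatively compact only if the Gagliardo seminorm concentrates at the diagonal, and we show that the flow does not create such concentration.

2.\, Solutions need not be unique. Proposition \ref{prop:nonunique} gives a counterexample for $\theta>2$ and $n=6$.

3.\, In case (iv) the flow is a continuous path of bi-Lipschitz embeddings in $\B$; see \cite{BGRM} for the stability of knot types at such low regularity. Our metric and constraint differ from those in \cite{RS}, so we make no claim about the flow considered there.

4.\, We do not prove full convergence for $\rho\neq2$, and we say nothing about $t\to\infty$ in case (iv). Uniqueness for $\theta\le2$ is not addressed either.
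\end{remark}

Section \ref{sec:2} fixes notation and reduces the existence problem to $\theta=\rho$. Section \ref{sec:3} contains an existence theorem for abstract knot energies, whose assumptions we verify for (i)--(iii) in Section \ref{sec:4}. The scale-invariant case needs a further idea and occupies Section \ref{sec:5}. Section \ref{sec:6} treats long-time behaviour and non-uniqueness. Two lemmata on Sobolev--Slobodecki\v{\i} functions are placed in the appendix.

\section{Preliminaries}\label{sec:2}
\subsection{Small scales}
Let $s\in(0,1)$ and $s\rho\ge1$, and write $\|\cdot\|_\rho$ for the norm of $L^\rho(\T)$. For $0<\delta\le\frac12$ put
\begin{gather*}
\Delta f(x,w):=f(x+w)-f(x),\qquad\mathrm d\nu:=|w|^{-1-s\rho}\dd w\dd x,\qquad\Omega_\delta:=\T\times(-\delta,\delta),\\
(f,h)_\delta:=\int_{\Omega_\delta}|\Delta f|^{\rho-2}\Delta f\cdot\Delta h\dd\nu,\qquad[f]_\delta:=(f,f)_\delta^{1/\rho},\qquad[f]:=[f]_{1/2}.
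\end{gather*}
As in \cite{MSM}, the norms are $\|f\|_{s,\rho}^\rho:=\|f\|_\rho^\rho+[f]^\rho$ on $W^{s,\rho}$ and $\|\eta\|^\rho:=\|\eta\|_\rho^\rho+\|\eta'\|_{s,\rho}^\rho$ on $\B$. Both are uniformly convex and $C^1$ away from the origin, and $\J_\theta$ is a homeomorphism \cite[Lemma A.1]{MSM}. We constantly use the elementary estimates
\begin{gather}
\|\Delta f\|_{L^\rho(\Omega_{1/2}\setminus\Omega_\delta,\nu)}\le C\delta^{-s}\|f\|_\rho,\qquad[fh]_\delta\le\|f\|_\infty[h]_\delta+\|h\|_\infty[f]_\delta,\label{eq:elem}\\
\int_{\Omega_\delta}H(x,cw)\dd\nu\le c^{s\rho}\int_{\Omega_\delta}H\dd\nu\qquad\text{for }H\ge0,\ 0<c\le1.\label{eq:scal}
\end{gather}
Let $\J:=\J_\rho$, and let $\J_\A$ be the derivative of $\frac1\rho\|\cdot\|_\A^\rho$. For $v$ and $\sigma$ in bounded sets, \eqref{eq:elem} gives
\begin{equation}\label{eq:J}
\langle\J(v),\eta\rangle=(v',\eta')_\delta+O(\delta^{-s}\|\eta\|_{W^{1,\rho}}),\qquad\langle\J_\A(\sigma),f\rangle=(\sigma,f)_\delta+O(\delta^{-s}\|f\|_\rho).
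\end{equation}
To separate the scales below $\delta$ from those above, we use
\[
A_\delta f(x):=\frac1\delta\int_0^\delta f(x+t)\dd t,\qquad S_\delta:=A_\delta^2,\qquad G_\delta(f):=\delta^{-1-s}\int_0^\delta\|\Delta f(\cdot,t)\|_\rho\dd t.
\]
The quantity $G_\delta$ bounds the errors made in this separation, and it is small for suitable $\delta$; see Lemma \ref{lem:av}.

If $s\rho>1$ and $\Lambda\ge1$, let
\[
\K_\Lambda:=\big\{\g\in\B:\ \|\g'\|_{s,\rho}\le\Lambda,\ |\g(x)-\g(y)|\ge\Lambda^{-1}|x-y|_\T\text{ for all }x,y\big\}\subset\Bir.
\]
This set is weakly closed, and compact in $C^1$ up to translations. The map $\Sigma:\Bir\to\A$ is $C^1$ \cite[Lemma 3.1]{MSM}, with $D\Sigma[\g]\eta=h_\g\cdot\eta'$ and $h_\g:=\g'/|\g'|^2$. On $\K_\Lambda$ we have $[h_\g]_\delta+[\Sigma(\g)]_\delta\le C[\g']_\delta$.

\subsection{The two evolution equations}
For \eqref{eq:flow}, let $\E\in C^1(\Bir)$ and define the \emph{slope} $g(\g):=\min\{\|\xi\|_{\B^*}:\xi\in\partial\phi(\g)\}$. It is locally bounded.

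\begin{lemma}\label{lem:slope}
{\rm(a)} Let $\g_k\to\g$ in $\Bir$ and $1\le\kappa_k\to\kappa$, and let $g_k$ be the slope for the exponent $\kappa_k$. Then $g(\g)\le\liminf g_k(\g_k)$.

{\rm(b)} If $u$ is a locally Lipschitz curve in $\Bir$, then for a.e.\ $t$ one has $\ddt\phi(u)=\langle\xi,\dot u\rangle$ for all $\xi\in\partial\phi(u)$. Solutions of \eqref{eq:flow} satisfy, a.e.,
\begin{equation}\label{eq:diss}
-\ddt\phi(u)=\|\dot u\|^\theta,\qquad\|\dot u\|^{\theta-1}=g(u).
\end{equation}
\end{lemma}
\begin{proof}
(a) The subgradients $\lambda_k$ realising $g_k(\g_k)$ are bounded. Passing to the limit in the subgradient inequality shows that each weak cluster point is a subgradient at $\Sigma(\g)$. Now use the weak lower semi-continuity of the norm.

(b) If $u$ and $\phi\circ u$ are differentiable at $t$, then $\phi(u(t+h))-\phi(u(t))\ge h\langle\xi,\dot u(t)\rangle+o(h)$ for both signs of $h$. This proves the chain rule. The choice $\xi=-\J_\theta(\dot u)$ gives the first identity in \eqref{eq:diss} and $g(u)\le\|\dot u\|^{\theta-1}$. The element of least norm gives $\|\dot u\|^\theta\le g(u)\|\dot u\|$.
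\end{proof}

For \eqref{eq:arc}, let $\E$ be $C^1$ near $\M$. The vector $v=F_\theta(\g)\in T_\g$ is characterised by the condition that $\J_\theta(v)+D\E[\g]$ vanishes on $T_\g$. Hence \eqref{eq:diss} holds with $\phi:=\E|_\M$ and $g(\g):=\|D\E[\g]\|_{T_\g^*}$.

For $\g$ in $\M$ or $\Bir$, let $P_\g(x)$ be the orthogonal projection onto $\g'(x)^\perp$, and let $Q_\g:=\int_\T P_\g$. This matrix is invertible, since a closed injective curve does not lie on a line. Suppose $\g\in\M$ and $\xi\in W^{s,\rho}(\T,\R^n)$ is bounded or satisfies $P_\g\xi=\xi$. Then
\[
(\Pi_\g\xi)(0):=0,\qquad(\Pi_\g\xi)':=P_\g\Big(\xi-Q_\g^{-1}\int_\T P_\g\xi\Big)
\]
defines an element of $T_\g$. Corrections of this kind are also used in \cite{KSSM,FSSM}.

\begin{lemma}\label{lem:F}
The space $T_\g\cap W^{1,\infty}$ is dense in $T_\g$, and $F_\theta:\M\to\B$ is continuous.
\end{lemma}
\begin{proof}
For $\eta\in T_\g$ the truncations $\xi_j:=\eta'\min\{1,j/|\eta'|\}$ satisfy $|\Delta\xi_j|\le|\Delta\eta'|$. So they converge to $\eta'$ in $W^{s,\rho}$, and $\eta(0)+\Pi_\g\xi_j\to\eta$.

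Let $\g_k\to\g$ in $\M$. By dominated convergence, products of uniformly bounded sequences that converge in $W^{s,\rho}$ converge in $W^{s,\rho}$. Thus $\eta(0)+\Pi_{\g_k}\eta'\to\eta$ for $\eta\in T_\g\cap W^{1,\infty}$, and every element of $T_\g$ is a limit of elements of $T_{\g_k}$. The sequence $F_\theta(\g_k)$ is bounded, and its weak cluster points lie in $T_\g$. Comparing minimal values shows that it converges weakly to $F_\theta(\g)$, with convergence of norms. Uniform convexity gives strong convergence.
\end{proof}

\begin{lemma}\label{lem:time}
For either equation, suppose that $\phi\ge0$ has closed sublevel sets in $\B$. If a global solution starting at $\g_0$ exists for $\theta=\rho$, then one exists for every $\theta>1$.
\end{lemma}
\begin{proof}
Let $u$ be the solution for $\theta=\rho$, and let $t_*\in[0,\infty]$ be the first zero of the lower semi-continuous function $g\circ u$. By \eqref{eq:diss}, the function $r(t):=\int_0^t\|\dot u\|^{(\theta-\rho)/(\theta-1)}$ is locally bi-Lipschitz from $[0,t_*)$ onto some interval $[0,r_*)$. Since $\J_\theta(\dot u/\dot r)=\J(\dot u)$, the curve $\tilde u:=u\circ r^{-1}$ solves the equation with exponent $\theta$.

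If $r_*<\infty$, then \eqref{eq:diss} shows that $\tilde u$ has a limit $\g_*$ of finite energy at $r_*$. Moreover $g(\g_*)=0$. For $t_*<\infty$ this holds by definition, and for $t_*=\infty$ it follows from $\int_0^\infty g(u)^{\rho/(\rho-1)}<\infty$ and lower semi-continuity. Continue $\tilde u$ by the constant $\g_*$.
\end{proof}

\section{Gradient flows for abstract knot energies}\label{sec:3}
In this section $s\rho>1$.

\medskip\noindent{\bf Assumptions on the knot energy $\E$.}
\begin{enumerate}
\item[(K1)] $\E$ is non-negative and of class $C^1$ on $\Bir$ {\bf(differentiability)}.
\item[(K2)] For every $c$ there is $\Lambda$ such that $\E(\g)+\|\Sigma(\g)\|_\A\le c$ implies $\g\in\K_\Lambda$ {\bf(coercivity)}.
\item[(K3)] For every $\Lambda$ there is $C$ such that for all $\g\in\K_\Lambda$, $\eta\in\B$ and $0<\delta\le\frac12$
\[
|D\E[\g]\eta|\le C\big([\g']_\delta^{\rho-1}[\eta']_\delta+\delta^{-s}\|\eta'\|_\rho+\|\eta'\|_\infty\big)
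\]
{\bf(separation of scales)}.
\end{enumerate}

\begin{theorem}\label{thm:abs}
The conclusions of Theorems \ref{thm:1} and \ref{thm:2} hold for every energy satisfying {\rm(K1)--(K3)}.
\end{theorem}

One would like to bound the small scales of the velocity by those of the curve. The obstacle is the factor $\|\Sigma\|_\A^{\kappa-\rho}$ in $D\phi$, which is unbounded if $\kappa<\rho$. The next result shows that whenever such a bound fails, the small scales of the strain decay fast enough to compensate.

\begin{proposition}\label{prop:key}
Assume {\rm(K3)}. For every $\Lambda$ there are $c_1,c_2>0$ with the following property. Let $\g\in\K_\Lambda$, $v\in\B$ and $\sigma\in\A$ satisfy $\|v\|,\|\sigma\|_\A\le\Lambda$ and
\begin{equation}\label{eq:EL}
\J(v)+D\E[\g]+D\Sigma[\g]^*\J_\A(\sigma)=0.
\end{equation}
For $0<\delta\le\frac12$ put $r:=G_\delta(v')+G_\delta(\sigma)+\delta^{s-1/\rho}$ and $B:=[\sigma]_\delta^{1-\rho}(\sigma,h_\g\cdot v')_\delta$, with $B:=0$ if $[\sigma]_\delta=0$. Then
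\[
[v']_\delta+c_1B\le c_2\big([\g']_\delta+r^{1/\rho}\big).
\]
\end{proposition}
\begin{proof}
Write $h:=h_\g$, $S:=S_\delta$, $d:=[v']_\delta$, $y:=[\sigma]_\delta$ and $X:=[\g']_\delta+r^{1/\rho}$. These numbers are bounded in terms of $\Lambda$, as are $\|v'\|_\infty$ and $\|h\|_{s,\rho}$. Given $\xi\in W^{s,\rho}(\T,\R^n)$, test \eqref{eq:EL} with the curve $\eta$ defined by $\eta(0)=0$ and $\eta'=\xi-\int_\T\xi$. By \eqref{eq:J} and (K3),
\begin{equation}\label{eq:loc}
|(v',\xi)_\delta+(\sigma,h\cdot\xi)_\delta|\le C\big(X^{\rho-1}[\xi]_\delta+\delta^{-s}\|\xi\|_\rho+\|\xi\|_\infty\big).
\end{equation}
For $f\in\{v',\sigma\}$, Lemma \ref{lem:av} and Morrey's embedding give
\[
\delta^{-s}\|f-Sf\|_\rho+\|f-Sf\|_\infty+[Sf]_\delta\le Cr.
\]

First take $\xi=v'-Sv'$. Then $[\xi]_\delta\le d+Cr$ and $(v',\xi)_\delta\ge d^\rho-Cr$. Also $[h\cdot Sv']_\delta\le C([\g']_\delta+r)$ by \eqref{eq:elem}. Hence
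\begin{equation}\label{eq:t1}
d^\rho+(\sigma,h\cdot v')_\delta\le C\big(X^{\rho-1}d+y^{\rho-1}X+X^\rho\big).
\end{equation}
Next take $\xi=(\sigma-S\sigma)\g'$. Then $h\cdot\xi=\sigma-S\sigma$ and $[\xi]_\delta\le C(y+r)$. So \eqref{eq:loc} yields $y^\rho\le C((d^{\rho-1}+X^{\rho-1})y+X^\rho)$, and therefore
\begin{equation}\label{eq:t2}
y\le C_1(d+X).
\end{equation}

Choose $L\ge1$ so large that $d>LX$, together with \eqref{eq:t2}, makes the right-hand side of \eqref{eq:t1} at most $\frac12d^\rho$. If $d>LX$, then $(\sigma,h\cdot v')_\delta\le-\frac12d^\rho$ and $0<y\le2C_1d$. Thus $d+c_1B\le0$ for $c_1:=2(2C_1)^{\rho-1}$. If $d\le LX$, then $|B|\le[h\cdot v']_\delta\le C(d+X)\le CX$, and the claim holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs} for equation \eqref{eq:flow}]
By (K2) the sublevel sets of $\phi$ are closed, so we may assume $\theta=\rho$ by Lemma \ref{lem:time}. Fix $T>0$.

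{\bf Step 1: Approximate solutions.}
Let $\phi_k$ be the total energy with exponent $\kappa_k:=\kappa+\frac1k$. The field $-\J^{-1}D\phi_k$ is continuous on $\Bir$. By a partition of unity there is a locally Lipschitz field at uniform distance at most $\frac1k$ from it \cite{LY}. Let $u_k$ be its maximal integral curve starting at $\g_0$, and put $v_k:=-\J^{-1}D\phi_k[u_k]$. Then $\|\dot u_k-v_k\|\le\frac1k$, and
\begin{equation}\label{eq:appr}
\big|\ddt\phi_k(u_k)+\|v_k\|^\rho\big|\le\tfrac1k\|v_k\|^{\rho-1}.
\end{equation}
In particular $\ddt\phi_k(u_k)\le1$. By (K2), up to time $T$ the curves $u_k(t)$ lie in a set $\K_\Lambda$ independent of $k$. The triple $(u_k,v_k,\sigma_k)$ solves \eqref{eq:EL}, where $\sigma_k$ is the positive multiple of $\Sigma(u_k)$ with
\[
\|\sigma_k\|_\A^{\rho-1}=\vartheta\kappa_k\|\Sigma(u_k)\|_\A^{\kappa_k-1}.
\]
So $\sigma_k$ is uniformly bounded, and by (K3) so is $v_k$. As $\K_\Lambda$ is a closed subset of $\B$ contained in $\Bir$, the $u_k$ exist on $[0,T]$ and are uniformly Lipschitz there.

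{\bf Step 2: Compactness.}
Let $0<\delta_0<\frac12$. Lemma \ref{lem:av}(b), applied to $(v_k',\sigma_k)$, provides $\delta=\delta(k)\in[\delta_0^2,\delta_0]$ for which the quantity $r$ of Proposition \ref{prop:key} satisfies
\[
\int_0^Tr^{1/\rho}\dd t\le C|\log\delta_0|^{-1/\rho^2}.
\]
Consider the Lipschitz function $\Theta(t):=[u_k(t)']_\delta+c_1[\Sigma(u_k(t))]_\delta$. The derivative of the first summand is at most $[v_k']_\delta+\frac1k$. Where $[\Sigma(u_k)]_\delta>0$, the derivative of this seminorm is $B+O(\frac1k)$, because $\sigma_k$ is a positive multiple of $\Sigma(u_k)$. Almost everywhere on the remaining set, both that derivative and $B$ vanish. Proposition \ref{prop:key} gives
\[
\dot\Theta\le c_2(\Theta+r^{1/\rho})+C/k\quad\text{a.e.}
\]
Since $\Theta(0)\le C[\g_0']_{\delta_0}$, Gronwall's inequality yields
\[
\sup_{t\le T}\,[u_k(t)']_{\delta_0^2}\le C\big([\g_0']_{\delta_0}+|\log\delta_0|^{-1/\rho^2}+\tfrac1k\big),
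\]
with $C$ independent of $k$ and $\delta_0$. By Lemma \ref{lem:cpt} and a diagonal argument in $T$, a subsequence converges locally uniformly in $\B$ to a locally Lipschitz curve $u:[0,\infty)\to\Bir$.

{\bf Step 3: The limit solves \eqref{eq:flow}.}
We use De Giorgi's energy-dissipation argument; cf.\ \cite{AGS}. Let $\rho':=\rho/(\rho-1)$. Then $\|v_k\|^\rho=\frac1\rho\|v_k\|^\rho+\frac1{\rho'}g_k(u_k)^{\rho'}$, and $v_k\rightharpoonup\dot u$ in $L^\rho(0,T;\B)$. Integrate \eqref{eq:appr} and apply Lemma \ref{lem:slope}(a) and Fatou's lemma to find
\[
\phi(u(T))-\phi(\g_0)+\int_0^T\Big(\tfrac1\rho\|\dot u\|^\rho+\tfrac1{\rho'}g(u)^{\rho'}\Big)\dd t\le0.
\]
Let $\xi(t)\in\partial\phi(u(t))$ have least norm. By Lemma \ref{lem:slope}(b), the left-hand side is the integral of $\langle\xi,\dot u\rangle+\frac1\rho\|\dot u\|^\rho+\frac1{\rho'}\|\xi\|^{\rho'}$. This is non-negative by Young's inequality, so it vanishes a.e. That means $\xi=-\J(\dot u)$.

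Finally, for $\kappa>1$ and any $\theta$ the function $t\mapsto\J_\theta^{-1}(D\phi[u(t)])$ is continuous, so solutions are of class $C^1$.
\end{proof}

The assertion of Theorem \ref{thm:abs} about \eqref{eq:arc} follows from the case $\kappa=1$, because this penalty is exact.

\begin{proposition}\label{prop:exact}
Assume {\rm(K1)--(K3)}, and let $\kappa=1$ and $\g_0\in\M$. For all sufficiently large $\vartheta$, equations \eqref{eq:flow} and \eqref{eq:arc} have the same solutions starting at $\g_0$.
\end{proposition}
\begin{proof}
For $\vartheta\ge1$, solutions of either equation satisfy $\E(u)+\|\Sigma(u)\|_\A\le\E(\g_0)$. So they stay in a set $\K_\Lambda$ independent of $\vartheta$. For $f\in\A$, the curve $\eta$ with $\eta(0)=0$ and $\eta'=f\g'-P_\g Q_\g^{-1}\int_\T f\g'$ satisfies $D\Sigma[\g]\eta=f$. By compactness $Q_\g^{-1}$ is bounded on $\K_\Lambda$. Hence there is $C_0\ge1$ with
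\[
\|D\E[\g]\|\le C_0,\qquad\|\lambda\|\le C_0\|D\Sigma[\g]^*\lambda\|\qquad\text{for }\g\in\K_\Lambda,\ \lambda\in\A^*.
\]
Let $\vartheta\ge2C_0^2$.

Suppose $u$ solves \eqref{eq:flow}. Where $\Sigma(u)\ne0$, the subgradient $\lambda$ has norm $\vartheta$, so $g(u)\ge C_0$. There \eqref{eq:diss} gives $\vartheta\ddt\|\Sigma(u)\|_\A=-g(u)\|\dot u\|-D\E[u]\dot u\le0$. Thus $\Sigma(u)\equiv0$ and $\dot u\in T_u=\ker D\Sigma[u]$. Restricting \eqref{eq:flow} to $T_u$ gives \eqref{eq:arc} a.e., and then everywhere by Lemma \ref{lem:F}.

Conversely, let $u$ solve \eqref{eq:arc}. The functional $\J_\theta(\dot u)+D\E[u]$ vanishes on $T_u$ and has norm at most $2C_0$. So it equals $-D\Sigma[u]^*\lambda$ with $\|\lambda\|\le\vartheta$, which is \eqref{eq:flow}.
\end{proof}

\section{Gradient flows for the three energy families}\label{sec:4}
We first bring the energies (i)--(iii) into a common form. Fix $\Lambda$, and put $m_f(x,w):=\int_0^1f(x+tw)\dd t$ and $m:=m_{\g'}$, so that $\Delta\g=wm$. In each case we specify a set $\Omega$ of points $(x,w,z)\in\T\times(-1,1)\times(0,1)$, a measure $\mathrm d\mu=\varpi(z)\dd z\dd\nu$ with $\varpi$ integrable, two linear operators $M_1,M_2$, and a positive function $a(\g)$. The functions $M_if$ and $a(\g)$ may also depend on $(t_1,t_2)\in[0,1]^2$. With
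\[
\Y:=L^\rho\big(\Omega,\mu;L^2([0,1]^2)\big),\qquad\D:=M_2-M_1,\qquad N(\g):=a(\g)\,M_1\g'\wedge\D\g',
\]
we shall have, for $\g\in\B$ in a $C^1$-neighbourhood of $\K_\Lambda$,
\begin{equation}\label{eq:form}
\E(\g)=\|N(\g)\|_\Y^\rho+K(\g),\qquad K\text{ locally Lipschitz with respect to }\|\g'\|_\infty,
\end{equation}
the Lipschitz constants being uniform.

(i) Choose $w_0<\frac12$ so small that for $\g\in\K_\Lambda$ one has $\g'(x)\cdot\g'(y)\ge\frac12\Lambda^{-2}$ if $|x-y|\le w_0$, and arcs of parameter length $w_0$ carry less than a third of the total length. Let $\Omega:=\{|w|<w_0\}$, $\varpi:=1$ and $M_if:=f(x+t_iw)$. On $\Omega$ we have $d_\g=|w|l$ with $l:=m_{|\g'|}$. Writing $v_i:=M_i\g'$, we compute
\begin{align*}
|m|^{-\alpha}-l^{-\alpha}&=H\cdot(l^2-|m|^2),\qquad H:=\frac\alpha2\int_0^1\big((1-r)|m|^2+rl^2\big)^{-1-\alpha/2}\dd r,\\
l^2-|m|^2&=\iint\big(|v_1||v_2|-v_1\cdot v_2\big)\dd t_1\dd t_2=\iint\frac{|v_1\wedge v_2|^2}{|v_1||v_2|+v_1\cdot v_2}\dd t_1\dd t_2.
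\end{align*}
Since $1+s\rho=\alpha p$, \eqref{eq:form} holds with
\[
a^\rho:=H^p\,|\g'(x)||\g'(x+w)|\,(|v_1||v_2|+v_1\cdot v_2)^{-p},
\]
where $K$ is the part of the energy with $w_0\le|w|\le\frac12$. There the integrand is not singular, and $d_\g$ is the minimum of two lengths. So $K$ is Lipschitz as claimed.

(ii) As in \cite{BRa}, arrange the three points as $x,\ x+zw,\ x+w$ so that the remaining gap is the largest. This gives $\Omega:=\{|w|\max\{z,1-z\}<1-|w|\}$, on which $|w|<\frac23$. The Jacobian is $|w|$, and $1+s\rho=3p-2q-1$. So \eqref{eq:form} holds with $K=0$ and
\begin{gather*}
\varpi:=3(z(1-z))^{q-p},\qquad M_1f:=m_f(x,zw),\qquad M_2f:=m_f(x+zw,(1-z)w),\\
a^\rho:=|\g'(x)||\g'(x+zw)||\g'(x+w)|\,\big(|M_1\g'||M_2\g'||m|\big)^{-p}.
\end{gather*}
Note that $q-p>-1$.

(iii) Here $1+s\rho=p-q$. We take $K=0$, $\Omega:=\{|w|<\frac12\}$, $\varpi:=1$, $M_1f:=f(x)$, $M_2f:=m_f$, and $a^\rho:=|\g'(x)|^{1-q}|\g'(x+w)||m|^{-p}$.

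\medskip
On $\K_\Lambda$ we have $|m|\ge\frac1{2\Lambda}$ for $|w|\le\frac23$. Therefore in all three cases $a$ is a real-analytic map from a $C^1$-neighbourhood of $\K_\Lambda$ into $L^\infty$. It depends only on $\g'$, and $a$, $1/a$ and $Da$ are bounded on $\K_\Lambda$. Consequently, pointwise,
\begin{equation}\label{eq:DN}
DN[\g]\eta=L_\g\eta+O(\|\eta'\|_\infty|\D\g'|),\qquad L_\g\eta:=a(\g)\,M_1\g'\wedge\D\eta'.
\end{equation}
Each $M_if$ is an average of values $f(x+cw)$ with $c\in[0,1]$. Let $R_if$ be the corresponding average of $|f(x+cw)-f(x)|$, so that $|\D f|\le R_1f+R_2f$. The variables $t_1,t_2$ occur only in case (i), where $\rho\ge2$. So Jensen's inequality and \eqref{eq:scal} give
\begin{equation}\label{eq:R}
\|1_{\{|w|<\delta\}}R_if\|_\Y\le C[f]_\delta,\qquad\|1_{\{|w|\ge\delta\}}R_if\|_\Y\le C\delta^{-s}\|f\|_\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}, and of Theorem \ref{thm:2} in cases {\rm(i)--(iii)}]
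We verify the assumptions of Theorem \ref{thm:abs}. For (K1) see \cite[Theorem 5.1 and Section 4]{MSM}.

For (K2), the bound on $\Sigma(\g)$ gives $C^{-1}\le|\g'|\le C$. Under this condition an energy bound implies a uniform bi-Lipschitz bound; this is property (E3) in \cite[Section 4]{MSM}. Let $\Gamma$ be the arc length parametrisation of $\g$, rescaled to length one. Then $\E(\Gamma)\le C$ by homogeneity. By \cite[Theorem 1.1]{B12}, \cite[Theorem 1]{BRa} and \cite[Theorem 1.1]{BRb}, the norm $\|\Gamma'\|_{s,\rho}$ is bounded in terms of $\E(\Gamma)$. Since $\g'=e^{\Sigma(\g)}\,\Gamma'\circ\psi$ with a uniformly bi-Lipschitz map $\psi:\T\to\T$, (K2) follows from \eqref{eq:elem}.

For (K3), we infer from \eqref{eq:form} and \eqref{eq:DN} that
\[
|D\E[\g]\eta|\le C\int_\Omega\|\D\g'\|_{L^2}^{\rho-1}\|\D\eta'\|_{L^2}\dd\mu+C\|\eta'\|_\infty.
\]
Split the integral at $|w|=\delta$, and apply H\"older's inequality and \eqref{eq:R}.
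\end{proof}

\section{O'Hara's scale-invariant energies}\label{sec:5}
Now let $\alpha p=2$. Then $\rho=2p\ge2$, $s=1/\rho$ and $\mathrm d\nu=w^{-2}\dd w\dd x$. In this section $|\D f|(x,w)$ denotes the norm of $f(x+t_2w)-f(x+t_1w)$ in $L^2([0,1]^2)$. If $|\g'|=1$, then $|m|^2=1-\frac12|\D\g'|^2$. As in \cite{B12,BRS}, this expresses the energy through the tangent alone:
\begin{equation}\label{eq:ext}
\E(\g)=\int_{\Omega_{1/2}}\Phi(|\D\g'|)\dd\nu,\qquad\Phi(r):=\big((1-\tfrac12r^2)^{-\alpha/2}-1\big)^p.
\end{equation}

\begin{lemma}\label{lem:crit}
Let $\mathcal O:=\{\g\in\B:\sup|\D\g'|<\sqrt2\}$.
\begin{enumerate}
\item[\rm(a)] $\mathcal O$ is open, and $\M=\mathcal O\cap\{|\g'|=1\}$. Formula \eqref{eq:ext} defines a $C^1$-functional on $\mathcal O$, and locally uniformly $|D\E[\g]\eta|\le C\int|\D\g'|^{\rho-1}|\D\eta'|\dd\nu$.
\item[\rm(b)] The sublevel sets of $\E|_\M$ are closed in $\B$.
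\item[\rm(c)] For $\g\in\M$ and $\eta\in T_\g$ one has $\dist(\g+h\eta,\M)=o(h)$ as $h\to0$. In particular $D\E[\g]|_{T_\g}$ depends only on $\E|_\M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $I$ be the interval between $x$ and $x+w$. By Jensen's inequality,
\[
|\D f|^\rho\le w^{-2}\iint_{I^2}|f(y_1)-f(y_2)|^\rho\dd y_1\dd y_2\le[f]_{|w|}^\rho.
\]
So $\mathcal O$ is open. If $|\g'|=1$, then $|m|\to1$ uniformly as $w\to0$. Hence such a curve is injective if and only if $\inf|m|>0$, that is, $\g\in\mathcal O$. Finally, $\Phi$ is $C^1$ with $|\Phi'(r)|\le Cr^{\rho-1}$ on compact subsets of $[0,\sqrt2)$, and $\D$ is bounded from $W^{s,\rho}$ into $L^\rho(\nu;L^2)$. The remaining claims follow from the continuity of superposition operators.

(b) A limit curve has unit speed, and finite energy by Fatou's lemma. If $\g(x_0)=\g(y_0)$ with $x_0\ne y_0$, the integrand near $(x_0,y_0)$ is at least $c(|x-x_0|+|y-y_0|)^{-2}$, which is not integrable.

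(c) By Lemma \ref{lem:F} we may assume $\eta'\in L^\infty$. The map
\[
(h,c)\mapsto\tau_{h,c}:=\frac{\g'+h\eta'+c}{|\g'+h\eta'+c|}
\]
is smooth from a neighbourhood of $0$ in $\R\times\R^n$ into $W^{s,\rho}\cap L^\infty$. At the origin, $\partial_h\int_\T\tau_{h,c}=0$ and $\partial_c\int_\T\tau_{h,c}=Q_\g$. The implicit function theorem gives $c(h)=o(h)$ with $\int_\T\tau_{h,c(h)}=0$. A suitable primitive of $\tau_{h,c(h)}$ equals $\g+h\eta+o(h)$, and it lies in $\M$ by (a).
\end{proof}

Let $F:=F_\rho$ and fix $\g_0\in\M$. Let $\mathcal N$ be the intersection of $\M$ with a small closed ball about $\g_0$, chosen so that $\mathcal N$ is closed and $F$, $Q_\g^{-1}$ and the constant in Lemma \ref{lem:crit}(a) are bounded on it. Constants may depend on $\mathcal N$.

The argument of Section \ref{sec:3} used that the derivative of the velocity is a bounded function, which we no longer know. We shall therefore treat the set where it is large separately, by means of a spatially localised estimate. For a Lipschitz function $\zeta:\T\to[0,1]$ put
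\[
[f]_{\zeta,\delta}^\rho:=\int_{\Omega_\delta}\zeta(x)^\rho|\Delta f|^\rho\dd\nu,\qquad c_{\zeta,\delta}(f)^\rho:=\int_{\Omega_\delta}|f(x+w)|^\rho|\Delta\zeta|^\rho\dd\nu.
\]

\begin{lemma}\label{lem:local}
Let $\g\in\mathcal N$ and $V:=F(\g)'$. Let $W:\T\to\R^n$ be Lipschitz, and $Z:=V-P_\g W$. Then, with $C$ independent of $\zeta$, $\delta$ and $W$,
\[
[V]_{\zeta,\delta}^\rho\le C\big([\g']_{\zeta,\delta}^\rho+[P_\g W]_{\zeta,\delta}^\rho+c_{\zeta,\delta}(Z)+\delta^{-s}\|\zeta Z\|_\rho\big).
\]
\end{lemma}
\begin{proof}
The field $\xi:=\zeta^\rho Z$ is orthogonal to $\g'$, and $\|(\Pi_\g\xi)'-\xi\|_{s,\rho}\le C\|\xi\|_\rho$. Test the equation for $F(\g)$ with $\Pi_\g\xi$. By \eqref{eq:J}, Lemma \ref{lem:crit}(a) and the estimate $\|\D\xi\|_{L^\rho(\Omega_{1/2}\setminus\Omega_\delta,\nu)}\le C\delta^{-s}\|\xi\|_\rho$,
\begin{equation}\label{eq:test}
(V,\xi)_\delta\le C\int_{\Omega_\delta}|\D\g'|^{\rho-1}|\D\xi|\dd\nu+C\delta^{-s}\|\zeta Z\|_\rho.
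\end{equation}
From $\Delta\xi=\zeta(x)^\rho\Delta Z+Z(x+w)\Delta(\zeta^\rho)$ and $[V]\le C$ we obtain
\[
(V,\xi)_\delta\ge[V]_{\zeta,\delta}^\rho-[V]_{\zeta,\delta}^{\rho-1}[P_\g W]_{\zeta,\delta}-Cc_{\zeta,\delta}(Z).
\]
In the same way,
\[
|\D\xi|\le\zeta(x)^\rho|\D Z|+2\rho\Big(\int_0^1|Z(x+tw)|^\rho|\Delta\zeta(x,tw)|^\rho\dd t\Big)^{1/\rho}.
\]
Moreover $|\D f|^\rho\le2^\rho\int_0^1|\Delta f(x,tw)|^\rho\dd t$ for every $f$. By H\"older's inequality and \eqref{eq:scal}, the integral in \eqref{eq:test} is therefore at most $C[\g']_{\zeta,\delta}^{\rho-1}[Z]_{\zeta,\delta}+Cc_{\zeta,\delta}(Z)$. Now use $[Z]_{\zeta,\delta}\le[V]_{\zeta,\delta}+[P_\g W]_{\zeta,\delta}$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} in case {\rm(iv)}]
By Lemmata \ref{lem:time} and \ref{lem:crit}(b) we may assume $\theta=\rho$. It suffices to prove short-time existence. Indeed, by \eqref{eq:diss} a solution on a bounded interval has a limit at the endpoint. This limit lies in $\M$ by Lemma \ref{lem:crit}(b), so a maximal solution is global.

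{\bf Step 1: Euler polygons.}
The set $\M$ is locally closed, and $F$ is continuous and tangent to $\M$ in the sense of Lemma \ref{lem:crit}(c). In this situation Martin's construction \cite{Mar} (see also \cite[\S4]{Dei}) provides $T\in(0,1]$ with the following property. For every $k$ there are a Lipschitz curve $u=u_k:[0,T]\to\B$ with $u(0)=\g_0$ and a step function $\underline t\in[t-\frac1k,t]$, with countably many steps, such that
\[
u(\underline t)\in\mathcal N,\qquad\|\dot u(t)-F(u(\underline t))\|\le\tfrac1k\quad\text{for a.e. }t.
\]
We suppress $k$ and write $V(t):=F(u(\underline t))'$. Put
\[
H(t):=|\Delta\g_0'|+\int_0^t|\Delta\dot u(r)'|\dd r.
\]
This function of $(x,w)$ dominates $|\Delta u(r)'|$ for all $r\le t$. For every weight $\zeta$ and scale $\delta$, Minkowski's inequality gives
\begin{equation}\label{eq:H}
\|\zeta H(t)\|_{L^\rho(\Omega_\delta,\nu)}\le[\g_0']_{\zeta,\delta}+\tfrac1k+\int_0^t[V]_{\zeta,\delta}\dd r.
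\end{equation}
We shall use the following variant of Gronwall's inequality for bounded $f\ge0$:
\begin{equation}\label{eq:gron}
\Big(\int_0^tf^\rho\Big)^{1/\rho}\le\Lambda\Big(b+\int_0^tf\Big)\ \text{ for all }t\le T\quad\Longrightarrow\quad\int_0^Tf\le C(\Lambda)\,b.
\end{equation}
It holds because, by H\"older's inequality, $b+\int_0^tf$ at most doubles on intervals of length $(2\Lambda)^{-\rho/(\rho-1)}$.

{\bf Step 2: A scale and a cut-off.}
Let $0<\delta_0<\frac12$ and $e:=|\log\delta_0|^{-1/\rho^2}$. By Lemma \ref{lem:av}(b) there is $\delta\in[\delta_0^2,\delta_0]$ with $\int_0^TG_\delta(V)\dd t\le Ce^\rho$. Define
\[
W(t):=S_\delta V(t),\qquad U(x):=\Big(\int_0^T|W(t,x)|^\rho\dd t\Big)^{1/\rho}.
\]
Since $|\Delta U|^\rho\le\int_0^T|\Delta W|^\rho\dd t$, we have $\|U\|_{s,\rho}\le C$, and $\|U'\|_\infty\le C/\delta$ by Lemma \ref{lem:av}(a). For $\iota\in(0,1)$ let
\[
\chi(r):=\min\{1,\iota\log^+(\iota r)\},\qquad\zeta_2:=\chi(U),\qquad\zeta_1:=1-\zeta_2.
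\]
Then $\zeta_2=0$ where $U\le1/\iota$, and $\zeta_1=0$ where $U\ge R:=\exp(1/\iota)/\iota$. Constants denoted by $C$ do not depend on $k$, $\delta_0$ or $\iota$.

As $|\Delta\zeta_i|\le C\min\{1,|w|/\delta\}$, we have $c_{\zeta_i,1/2}(f)\le C\delta^{-s}\|f\|_\rho$ for all $f$. Hence, by Lemma \ref{lem:av}(a),
\begin{equation}\label{eq:VW}
c_{\zeta_i,1/2}(V-W)+\delta^{-s}\|V-W\|_\rho+[W]_\delta\le CG_\delta(V).
\end{equation}
Next we claim that
\begin{equation}\label{eq:cU}
c_{\zeta_2,1/2}(U)\le C\iota.
\end{equation}
Note that $0\le\chi'(r)\le\min\{\iota/r,\iota^2\}$. Let $r_1,r_2\ge0$. If $r_1\ge r_2/2$, then $r_2|\chi(r_2)-\chi(r_1)|\le2\iota|r_2-r_1|$. Otherwise $r_2\le2|r_2-r_1|$, and the same expression is at most $2\iota^2|r_2-r_1|^2$. Thus
\[
U(x+w)|\Delta\zeta_2|\le2\iota\big(|\Delta U|+|\Delta U|^2\big).
\]
Now \eqref{eq:cU} follows from the Sobolev embedding $W^{1/\rho,\rho}\subset W^{1/(2\rho),2\rho}$ \cite{Tri}, since both seminorms are taken with respect to the same measure $\nu$.

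{\bf Step 3: The region where $U$ is bounded.}
Apply Lemma \ref{lem:local} to $\g=u(\underline r)$ with $\zeta_1$, $\delta$ and $W(r)$. Here $Z=P_\g(V-W)$, and $|\Delta(P_\g W)|\le|\Delta W|+2|W(x)||\Delta\g'|$. In view of \eqref{eq:VW} and $G_\delta(V)\le C$, we get for $r\le t$
\[
[V(r)]_{\zeta_1,\delta}^\rho\le C\int_{\Omega_\delta}\zeta_1(x)^\rho\big(1+|W(r,x)|^\rho\big)H(t)^\rho\dd\nu+CG_\delta(V(r)).
\]
Integrate over $r\in[0,t]$, and use that $\int_0^t|W(r,x)|^\rho\dd r\le R^\rho$ wherever $\zeta_1(x)\ne0$. By \eqref{eq:H}, the hypothesis of \eqref{eq:gron} holds for $f=[V]_{\zeta_1,\delta}$ with $\Lambda=CR$ and $b=[\g_0']_{\delta_0}+\frac1k+e$. Using \eqref{eq:H} once more,
\begin{equation}\label{eq:good}
\sup_{t\le T}\,[u(t)']_{\zeta_1,\delta}\le C_\iota\big([\g_0']_{\delta_0}+\tfrac1k+e\big),
\end{equation}
where $C_\iota$ is independent of $k$ and $\delta_0$.

{\bf Step 4: The region where $U$ is large.}
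Apply Lemma \ref{lem:local} with $\zeta_2$, the scale $\frac12$, and $0$ in place of $W$, so that $Z=V$. By \eqref{eq:VW}, H\"older's inequality in time and \eqref{eq:cU},
\[
\int_0^Tc_{\zeta_2,1/2}(V)\dd t\le c_{\zeta_2,1/2}(U)+Ce^\rho\le C(\iota+e^\rho).
\]
The set $\{\zeta_2\ne0\}$ has measure at most $C\iota^\rho$. Since $\|V\|_{2\rho}\le C$, this gives $\|\zeta_2V\|_\rho\le C\iota^{1/2}$. By absolute continuity of the integral it also gives $[\g_0']_{\zeta_2,1/2}\le\omega(\iota)$, where $\omega$ is independent of $k$ and $\delta_0$, and $\omega(\iota)\to0$ as $\iota\to0$. So \eqref{eq:gron} applies to $f=[V]_{\zeta_2,1/2}$, this time with $\Lambda$ independent of $\iota$. We obtain
\begin{equation}\label{eq:bad}
\sup_{t\le T}\,[u(t)']_{\zeta_2,1/2}\le C\big(\omega(\iota)+\iota^{1/(2\rho)}+\tfrac1k+e\big).
\end{equation}

{\bf Step 5: Conclusion.}
As $\zeta_1+\zeta_2=1$, the seminorm $[u_k(t)']_{\delta_0^2}$ is bounded by the sum of the right-hand sides of \eqref{eq:good} and \eqref{eq:bad}. Let first $k\to\infty$, then $\delta_0\to0$, and then $\iota\to0$. This verifies the hypothesis of Lemma \ref{lem:cpt}. So a subsequence of $u_k$ converges uniformly to a curve $u$ with values in $\mathcal N$. By continuity of $F$ we have $u(t)=\g_0+\int_0^tF(u(r))\dd r$.
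\end{proof}

\section{Long-time behaviour and non-uniqueness}\label{sec:6}
We return to cases (i)--(iii) and the notation of Section \ref{sec:4}. The scheme of proof, a Palais--Smale condition followed by a {\L}ojasiewicz--Simon inequality, is that of \cite{FSSM,DF}. Both will follow from one estimate.

\begin{lemma}\label{lem:gard}
For $\g\in\K_\Lambda$ and $\eta\in\B$,
\[
\|\eta\|\le C\big(\|L_\g\eta\|_\Y+\|D\Sigma[\g]\eta\|_\A+\|\eta\|_{C^1}\big).
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:coer}
[f]\le C(\|\D f\|_\Y+\|f\|_\infty)\qquad\text{for }f\in W^{s,\rho}.
\end{equation}
Put $w_0:=\frac12$ in cases (ii) and (iii), and let $\|\cdot\|_*$ be the norm of $L^\rho(\Omega_{w_0},\nu)$. The function $b(x,w):=m_f(x,w)-f(x)$ satisfies $\|b\|_*<\infty$ and $\Delta f(x,w)=b(x,w)-b(x+w,-w)$. So it suffices to bound $\|b\|_*$. In case (iii), $b=\D f$. In the other cases we use that, by \eqref{eq:scal},
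\[
(1-z^s)\|b\|_*\le\|m_f(x,w)-m_f(x,zw)\|_*\qquad\text{for }0<z<1.
\]
In case (i) take $z=\frac12$; the difference on the right is then pointwise at most $2\|\D f\|_{L^2}$. In case (ii) it equals $(1-z)\D f$, and we integrate the $\rho$-th power over $z\in[\frac13,\frac23]$. This proves \eqref{eq:coer}.

Pointwise we have $|\D(\g'\wedge\eta')-M_1\g'\wedge\D\eta'|\le C\|\eta'\|_\infty(R_1\g'+R_2\g')$. Thus \eqref{eq:coer} and \eqref{eq:R} give $\|\g'\wedge\eta'\|_{s,\rho}\le C(\|L_\g\eta\|_\Y+\|\eta'\|_\infty)$. Finally, $\eta'$ is the sum of $(h_\g\cdot\eta')\g'$ and the contraction of $\g'\wedge\eta'$ with $h_\g$. The claim follows from \eqref{eq:elem}.
\end{proof}

\begin{proposition}[Palais--Smale condition]\label{prop:PS}
Let $\g_k\in\Bir$ satisfy $\g_k(0)=0$, $\sup_k\phi(\g_k)<\infty$ and $g(\g_k)\to0$. Then a subsequence converges in $\B$ to a critical point of $\phi$.
\end{proposition}
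\begin{proof}
By (K2) we may assume that $\g_k\rightharpoonup\g$ in some $\K_\Lambda$. Then $\eta_k:=\g_k-\g\to0$ in $C^1$, so $DK[\g_k]\eta_k\to0$. By \eqref{eq:DN}, in $\Y$,
\[
DN[\g_k]\eta_k=N(\g_k)-N(\g)+o(1)=L_\g\eta_k+o(1).
\]
Similarly, in $\A$,
\[
D\Sigma[\g_k]\eta_k=\Sigma(\g_k)-\Sigma(\g)+o(1)=D\Sigma[\g]\eta_k+o(1).
\]
Indeed, each error is the product of $\eta_k'$ with a function that is bounded in $W^{s,\rho}$ and tends to zero uniformly. In particular $N(\g_k)\rightharpoonup N(\g)$ and $\Sigma(\g_k)\rightharpoonup\Sigma(\g)$.

Apply the element of least norm in $\partial\phi(\g_k)$ to $\eta_k$. By convexity of powers of norms,
\[
\big(\|N(\g_k)\|_\Y^\rho-\|N(\g)\|_\Y^\rho\big)+\vartheta\big(\|\Sigma(\g_k)\|_\A^\kappa-\|\Sigma(\g)\|_\A^\kappa\big)\le o(1).
\]
Both brackets have non-negative lower limit, so both tend to zero. As $\Y$ and $\A$ are uniformly convex, $N(\g_k)$ and $\Sigma(\g_k)$ converge strongly. Lemma \ref{lem:gard} now gives $\eta_k\to0$ in $\B$, and $g(\g)=0$ by Lemma \ref{lem:slope}(a).
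\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
{\bf Step 1: Subconvergence.}
By Proposition \ref{prop:exact} it suffices to consider \eqref{eq:flow}; note that a critical point of $\phi$ lying in $\M$ is critical for \eqref{eq:arc}. By \eqref{eq:diss}, $\int_{t_k}^{t_k+1}\|\dot u\|^\theta\to0$. So there are $t_k'\in[t_k,t_k+1]$ with $g(u(t_k'))\to0$, and $\|u(t_k')-u(t_k)\|\to0$. Apply Proposition \ref{prop:PS} to translates of $u(t_k')$. The knot type is preserved because it is locally constant in $C^1$; cf.\ \cite[Corollary 1.2]{MSM}.

{\bf Step 2: A gradient inequality for $\rho=2$.}
Let $\g_*$ be a limit obtained in Step 1. We use \cite[Theorem 1]{FM}: if a function $f$ on a Hilbert space is real-analytic near a critical point $x_*$, and its Hessian there is Fredholm of index zero, then $|f(x)-f(x_*)|^{1-\beta}\le C\|Df[x]\|$ near $x_*$ for some $\beta\in(0,\frac12]$.

The maps $N$ and $\Sigma$ are analytic, the latter because $\A$ is a Banach algebra. The term $K$ is present only for $E^{\alpha,1}$, and then it is analytic in the $C^1$-topology. This is clear for the part containing $|\Delta\g|^{-\alpha}$. The part containing $d_\g^{-\alpha}$ equals
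\[
-\frac1{\alpha-1}\int_\T\big(l_+^{1-\alpha}+l_-^{1-\alpha}-2(\ell/2)^{1-\alpha}\big)|\g'|\dd x,
\]
where $\ell$ is the length of $\g$ and $l_\pm(x)$ are the lengths of the arcs from $x$ to $x\pm w_0$. Differentiating twice, we find
\begin{equation}\label{eq:hess}
\big|D^2\E[\g_*](\eta,\eta)-2\|L_{\g_*}\eta\|_\Y^2\big|+\|D^2\Sigma[\g_*](\eta,\eta)\|_\A\le C\|\eta\|\|\eta\|_{C^1}.
\end{equation}

Consider \eqref{eq:flow} with $\kappa>1$. The energy $\E$ is positive and homogeneous of negative degree, so $D\E[\g_*]\g_*<0$. Hence $\Sigma(\g_*)\ne0$. Near $\Sigma(\g_*)$ the function $\|\cdot\|_\A^\kappa$ is thus analytic, with uniformly positive Hessian. By \eqref{eq:hess}, Lemma \ref{lem:gard} and Ehrling's lemma,
\[
D^2\phi[\g_*](\eta,\eta)\ge c\|\eta\|^2-C\|\eta\|_2^2.
\]
So the Hessian is Fredholm of index zero.

For \eqref{eq:arc}, note that $\Sigma$ is an analytic submersion. So $\M$ has an analytic chart over $T_{\g_*}$. In this chart the Hessian of $\E$ is the restriction of $D^2\E+\langle\lambda,D^2\Sigma\rangle$ to $T_{\g_*}$, where $\lambda$ is the Lagrange multiplier. It obeys the same lower bound.

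In both cases we obtain $|\phi(\g)-\phi(\g_*)|^{1-\beta}\le Cg(\g)$ for all admissible $\g$ within a fixed distance $r$ of a translate of $\g_*$.

{\bf Step 3: Convergence.}
The energy $\phi(u(t))$ decreases to $\phi(\g_*)$. If it attains this value, $u$ is eventually constant. Otherwise \eqref{eq:diss} gives
\[
\|\dot u\|\le-C\ddt\big(\phi(u)-\phi(\g_*)\big)^\beta
\]
as long as $u$ is within distance $r$ of a translate of $\g_*$. Starting at a sufficiently late time $t_k$, the trajectory therefore cannot leave this neighbourhood. It has finite length, and so it converges.
\end{proof}

In our last result, the comparison of chord lengths with those of a circle goes back to \cite{ACFGH}.

\begin{proposition}[Non-uniqueness]\label{prop:nonunique}
Let $\E$ be as in {\rm(i)}, $n=6$, $\kappa>1$ and $\theta>2$. There is a smooth critical point of $\phi$ at which a non-constant solution of \eqref{eq:flow} starts.
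\end{proposition}
\begin{proof}
Identify $\R^6$ with $\mathbb C^3$, and let $X$ be the space of curves $(r_je^{2\pi ijx})_{j=1,2,3}$ with $r\in\R^3$. It is the common fixed space of the isometries $\g\mapsto(e^{-2\pi ijy}\g_j(\cdot+y))_j$, $y\in\T$, and $\g\mapsto\overline{\g(-\,\cdot)}$, which preserve $\phi$. So $-\J_\theta^{-1}D\phi$ is tangent to $X$, and critical points of $\phi|_X$ are critical in $\B$. With $\ell$ the length and $b_j:=(2\pi jr_j/\ell)^2$, we have on $X$
\[
\phi=\ell^{2-\alpha p}\int_{-1/2}^{1/2}\Big(\Big(\sum_jb_j\frac{\sin^2(\pi jw)}{\pi^2j^2}\Big)^{-\alpha/2}-|w|^{-\alpha}\Big)^p\dd w+\vartheta|\log\ell|^\kappa.
\]
By (K2), $\phi$ has a minimiser $\g_*$ among the injective curves in $X$ with $r_1=0$. As $\phi$ is even in $r_1$, this is a critical point, and $\ell\ne1$ there by homogeneity. The integrand is $|w|^{2p-\alpha p}$ times a smooth positive function of $(w,b)$, so $\phi|_X$ is smooth near $\g_*$.

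Put $\psi(z):=\phi(\g_*)-\phi(\g_*+z)$ for $z\in X$. Keep $\ell$ fixed and replace $b$ by $(1-h^2)b+h^2(1,0,0)$. Since $\sin^2(\pi jw)<j^2\sin^2(\pi w)$ for $j=2,3$ and $0<|w|\le\frac12$, this yields points $z_h\to0$, $z_h\neq0$, with $\psi(z_h)\ge2c\|z_h\|^2$ for some $c>0$. Taylor's formula gives $D\psi[z]z\ge2\psi(z)-C\|z\|^3$ for small $z$.

By Peano's theorem and (K2) there is a global solution $\g_*+z(t)$ in $X$ with $z(0)=z_h$. Let $l(t):=\|z_h\|+\int_0^t\|\dot z\|\ge\|z(t)\|$. Along this solution $\dot\psi=g\dot l$, and $gl\ge2\psi-Cl^3$ while $l$ is small. Therefore $\ddt(\psi/l^2)\ge-C\dot l$. It follows that $\psi\ge cl^2$ and $g\ge cl$ as long as $l\le l_0$, where $l_0>0$ is independent of $h$. Hence $\dot l\ge(cl)^{1/(\theta-1)}$. Because $\theta>2$, the value $l_0$ is reached before a time $T$ independent of $h$, and so $\psi(z(T))\ge cl_0^2$. Letting $h\to0$, the Arzel\`a--Ascoli theorem produces a non-constant solution starting at $\g_*$.
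\end{proof}

\appendix
\section{Small scales of Sobolev--Slobodecki\v{\i} functions}
\begin{lemma}\label{lem:av}
{\rm(a)} For $f\in W^{s,\rho}$, $0<\delta\le\frac12$ and $G:=G_\delta(f)$, one has $G\le[f]$ and
\[
\|f-S_\delta f\|_\rho\le2\delta^sG,\qquad\|(S_\delta f)'\|_\infty\le2\delta^{s-1-1/\rho}G,\qquad[S_\delta f]_\delta\le CG.
\]
{\rm(b)} For $f\in L^\rho(0,T;W^{s,\rho})$ and $0<\delta_0<\frac12$ there is $\delta\in[\delta_0^2,\delta_0]$ with
\[
\int_0^TG_\delta(f(t))^\rho\dd t\le\frac1{|\log\delta_0|}\int_0^T[f(t)]^\rho\dd t.
\]
\end{lemma}
\begin{proof}
Put $\omega(t):=\|\Delta f(\cdot,t)\|_\rho$. We have $\|f-A_\delta f\|_\rho\le\delta^sG$, and $A_\delta$ is a contraction on $L^\rho$. This gives the bound for $f-S_\delta f$. Averaging $\omega(\delta)\le\omega(t)+\omega(\delta-t)$ over $t\in(0,\delta)$ gives $\|(A_\delta f)'\|_\rho=\omega(\delta)/\delta\le2\delta^{s-1}G$. Since $\|A_\delta h\|_\infty\le\delta^{-1/\rho}\|h\|_\rho$, the bound for $(S_\delta f)'$ follows. The one for $[S_\delta f]_\delta$ follows from $\|\Delta S_\delta f(\cdot,w)\|_\rho\le2|w|\delta^{s-1}G$.

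By Jensen's inequality, $G^\rho\le\delta^{-1-s\rho}\int_0^\delta\omega^\rho\le[f]^\rho$. Fubini's theorem then shows that $\int_0^{1/2}G_\delta(f)^\rho\,\frac{\mathrm d\delta}\delta\le[f]^\rho$. As $[\delta_0^2,\delta_0]$ has measure $|\log\delta_0|$ with respect to $\mathrm d\delta/\delta$, this implies (b).
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $u_k:[0,T]\to\B$ be uniformly bounded and uniformly Lipschitz, with
\[
\lim_{\delta\to0}\limsup_{k\to\infty}\sup_{t\le T}\,[u_k(t)']_\delta=0.
\]
Then a subsequence converges in $C([0,T],\B)$.
\end{lemma}
\begin{proof}
The embedding $\B\subset W^{1,\rho}$ is compact. By the Arzel\`a--Ascoli theorem, a subsequence is Cauchy in $C([0,T],W^{1,\rho})$. It is Cauchy in $C([0,T],\B)$ as well, because by \eqref{eq:elem}
\[
\|u_k-u_l\|\le C\delta^{-s}\|u_k-u_l\|_{W^{1,\rho}}+[u_k']_\delta+[u_l']_\delta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
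\bibitem{ACFGH} A. Abrams, J. Cantarella, J. Fu, M. Ghomi, R. Howard, Circles minimize most knot energies, Topology 42 (2003).
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{B12} S. Blatt, Boundedness and regularizing effects of O'Hara's knot energies, J. Knot Theory Ramifications 21 (2012).
\bibitem{B18} S. Blatt, The gradient flow of O'Hara's knot energies, Math. Ann. 370 (2018).
\bibitem{BGRM} S. Blatt, A. Gilsbach, Ph. Reiter, H. von der Mosel, Stability of knot equivalence at low regularity, and symmetric critical knots for the M\"obius energy, arXiv:2512.02998.
\bibitem{BRa} S. Blatt, Ph. Reiter, Towards a regularity theory for integral Menger curvature, Ann. Acad. Sci. Fenn. Math. 40 (2015).
\bibitem{BRb} S. Blatt, Ph. Reiter, Regularity theory for tangent-point energies: the non-degenerate sub-critical case, Adv. Calc. Var. 8 (2015).
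\bibitem{BRS} S. Blatt, Ph. Reiter, A. Schikorra, On O'Hara knot energies I: regularity for critical knots, J. Differential Geom. 121 (2022).
\bibitem{Dei} K. Deimling, \emph{Ordinary differential equations in Banach spaces}, Lecture Notes in Math. 596, Springer, 1977.
\bibitem{DF} E. D\"ohrer, N. Freches, Convergence of gradient flows on knotted curves, arXiv:2511.07214.
\bibitem{FM} P. Feehan, M. Maridakis, {\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. 765 (2020).
\bibitem{FSSM} N. Freches, H. Schumacher, D. Steenebr\"ugge, H. von der Mosel, On the Palais--Smale condition in geometric knot theory, arXiv:2505.02719.
\bibitem{He} Zh.-X. He, The Euler--Lagrange equation and heat flow for the M\"obius energy, Comm. Pure Appl. Math. 53 (2000).
\bibitem{KSSM} J. Knappmann, H. Schumacher, D. Steenebr\"ugge, H. von der Mosel, A speed preserving Hilbert gradient flow for generalized integral Menger curvature, arXiv:2103.10408.
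\bibitem{LY} A. Lasota, J. A. Yorke, The generic property of existence of solutions of differential equations in Banach space, J. Differential Equations 13 (1973).
\bibitem{Mar} R. H. Martin, Differential equations on closed subsets of a Banach space, Trans. Amer. Math. Soc. 179 (1973).
\bibitem{MSM} H. Matt, D. Steenebr\"ugge, H. von der Mosel, Banach gradient flows for various families of knot energies, arXiv:2204.13603.
\bibitem{OH} J. O'Hara, Family of energy functionals of knots, Topology Appl. 48 (1992).
\bibitem{RS} Ph. Reiter, H. Schumacher, Sobolev gradients for the M\"obius energy, Arch. Ration. Mech. Anal. 242 (2021).
\bibitem{Tri} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.
\end{thebibliography}
\end{document}
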